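# Sharp well-posedness for the stratified primitive equations without thermal diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Wang and Du proved local Hadamard well-posedness of the periodic two-dimensional primitive equations without thermal diffusion. They assume full viscosity and strictly stratified data in $H^s$, with $s\ge4$ an integer. We prove well-posedness in dimensions $d=2,3$ for every real $s>d/2+1$, allowing rotation and zero vertical viscosity. We show that this exponent is optimal and that the stratification hypothesis cannot be weakened. With full viscosity, we also prove global stability of the rest state in $H^3$ for $d=2$ and in $H^{7/2}$ for $d=3$.

## 1. Introduction and results

Let $n\in\{1,2\}$, $d=n+1$ and $\Omega=\mathbb T^n_x\times\mathbb T_z$. We take all periods to be $2\pi$; other periods only change the frequency lattice. We study periodic solutions of

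$$
\begin{aligned}
&\partial_tv+v\cdot\nabla_xv+w\partial_zv+\mathsf Cv-\mu\Delta_xv-\nu\partial_z^2v+\nabla_xp=0,&&\partial_zp=b\theta,\\
&\partial_t\theta+v\cdot\nabla_x\theta+wR=0,\qquad R:=1+\partial_z\theta,&&\operatorname{div}_xv+\partial_zw=0.
\end{aligned}\tag{1}
$$

Here $\mu,b>0$, $\nu\ge0$, and the Coriolis matrix $\mathsf C$ is constant and skew-symmetric. The total temperature is $T_0+\gamma(z+\theta)$. For $d=2$ and $\nu>0$, this is the system of [1], with its temperature perturbation divided by $\gamma$ and with $b=g\beta\gamma$.

A bar denotes the vertical average. Frequencies are written $\xi=(k,m)$, and $\partial_z^{-1}$ has symbol $(im)^{-1}1_{m\ne0}$. Periodicity forces $\operatorname{div}_x\bar v=0$ and $\bar\theta=0$. Averaging (1) in $z$ then gives

$$
\begin{aligned}
&w=w^0+\bar w,\qquad w^0=-\partial_z^{-1}\operatorname{div}_xv,\qquad \bar w=-\operatorname{div}_x\overline{v\theta},\\
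&p=b\partial_z^{-1}\theta+\bar p,\qquad -\Delta_x\bar p=\operatorname{div}_x\big(\operatorname{div}_x\overline{v\otimes v}+\mathsf C\bar v\big).
\end{aligned}\tag{2}
$$

We normalize $p$ to have mean zero. Write $U=(v,\theta)$, $\|\cdot\|_s=\|\cdot\|_{H^s}$, and

$$
s_c=\tfrac d2+1,\quad \mathcal Z^s=\{U\in H^s:\operatorname{div}_x\bar v=0,\ \bar\theta=0\},\quad \mathcal X^s=\{U\in\mathcal Z^s:\min R>0\}.
$$

For $s>s_c$, an **$H^s$-solution** on $[0,T]$ is a distributional solution of (1)–(2) with $U\in L^\infty_t\mathcal Z^s$ and $\nabla_xv\in L^2_tH^s$. Such a solution has $\partial_tU\in L^\infty_tL^2$. By interpolation, it is Hölder continuous in time with values in $C^1$. We call it **stratified** if $R>0$ on $[0,T]\times\Omega$.

### Previous results

- Luo, Wang and Du [1] proved local Hadamard well-posedness in $\mathcal X^s$ for $d=2$, $\nu>0$ and integers $s\ge4$. They normalize the conserved constant $\bar v$ to zero.
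- In the same setting, again for integers $s\ge4$, Luo and Wang [2] proved global stability for small data. They identified the limit temperature and the sharp decay rate $(1+t)^{-s/4}$.
- Fan, Luo, Mao and Wang [3] proved small-data global stability in $H^4$ for a related rotating three-dimensional model in a channel, with full viscosity.
- Cao, Li and Titi [4] allow $\nu=0$, but assume horizontal or vertical thermal diffusion. Bianchini and Duchêne [5] assume isopycnal diffusivity.

### New results

**Theorem 1 (well-posedness).** *Let $d\in\{2,3\}$ and $\nu\ge0$, let $s>s_c$ be real, and let $U_0\in\mathcal X^s$.*

1. *There is a unique maximal stratified $H^s$-solution, defined on $[0,T_{\max}(U_0))$. It is continuous with values in $H^s$, and $\sqrt\nu\,\partial_zv\in L^2(0,T;H^s)$ for $T<T_{\max}$.*
2. *If $T_{\max}<\infty$, then $\|U(t)\|_s+\|1/R(t)\|_\infty\to\infty$ as $t\to T_{\max}$. If $U_0\in H^\sigma$ with $\sigma>s$, the lifespans in $H^\sigma$ and $H^s$ coincide.*
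3. *Let $U_{0,j}\to U_0$ in $\mathcal Z^s$ and $T<T_{\max}(U_0)$. Then $U_{0,j}\in\mathcal X^s$ and $T_{\max}(U_{0,j})>T$ for large $j$, and*
$$(U_j,w_j,p_j)\to(U,w,p)\quad\text{in }C([0,T];H^s\times H^{s-1}\times H^s).$$
*In particular, $T_{\max}$ is lower semicontinuous.*

This contains the main theorem of [1], and lowers its hypothesis from $s\ge4$ to $s>2$. The next two theorems show that Theorem 1 is sharp.

Let $\mathcal U^s$ be the set of $U_0\in\mathcal Z^s$ such that, for some $x_0$ and some $\zeta$ with $\operatorname{Im}\zeta>0$,

$$
\int_{\mathbb T}\frac{R_0(x_0,z)}{e_1\cdot v_0(x_0,z)-\zeta}\,dz=0. \tag{3}
$$

**Theorem 2 (stratification is necessary).** *Let $s>s_c$. The set $\mathcal U^s$ is open. Outside a meagre subset, data in $\mathcal U^s$ admit no $H^s$-solution on any time interval. Moreover, for $(0,\theta_0)\in\mathcal Z^s$, the following are equivalent:*

- *$\min(1+\partial_z\theta_0)>0$;*
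- *every datum in some neighbourhood of $(0,\theta_0)$ in $\mathcal Z^s$ admits an $H^s$-solution on some time interval.*

This non-existence is caused by $\bar w$, and so is a feature of the vertically periodic problem. It differs from the Rayleigh–Taylor instability in [3], whose growth rates are bounded.

**Theorem 3 (the exponent is optimal).** *There are smooth stratified data $U_{0,j}$ with*
$$\|U_{0,j}\|_{s_c}\to0,\qquad \|R_{0,j}-1\|_\infty\to0,\qquad T_{\max}(U_{0,j})\to0.$$

Thus part 3 of Theorem 1 fails for every $s\le s_c$, even at the rest state and for smooth, uniformly stratified data. As in [1], the lifespan is that of the stratified solution.

**Theorem 4 (global stability).** *Let $\nu>0$ and let $s\ge d/2+2$ be real. If $U_0\in\mathcal Z^s$, $\int v_0=0$, and $\varepsilon=\|U_0\|_s$ is sufficiently small, then $T_{\max}=\infty$ and*
$$\sup_{t\ge0}\|U\|_s+\|v\|_{L^2_tH^{s+1}}+\int_0^\infty\|\nabla(v,w)\|_\infty\,dt\le C\varepsilon .$$
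*Moreover, there is a profile $\theta_\infty(z)$ such that*
$$\|\nabla_xU(t)\|_0+\|\theta(t)-\theta_\infty\|_0\le C\varepsilon(1+t)^{-s/4}.$$

This lowers the regularity in [2] from $H^4$ to $H^3$ and covers three dimensions with rotation. We do not claim that the exponent in Theorem 4 is optimal.

### Method and credit

The term that loses a derivative is $\bar wR$. We write the temperature equation in isopycnal coordinates and keep the momentum equation Eulerian. In isopycnal coordinates $\bar w$ has coefficient one, and the constraint $\bar\theta=0$ stays linear. So $\bar w$ is removed by a fixed orthogonal projection, while the viscous operator keeps constant coefficients.

Isopycnal coordinates are classical. They are used for the whole system in [5, 6], and to identify the limit profile in [2]. Slowly growing frequency weights as a route to continuous dependence appear in [8]. Lemma 2 is a weighted variant of standard composition results [9]. Theorem 2 follows the Lax–Mizohata principle (see [10]), and (3) is a Penrose-type condition (compare [11]). Theorem 4 uses the weight $1/R$ from [1], a velocity–temperature cross term as in [2], and the familiar method of obtaining decay by interpolating between energy levels.

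## 2. Tools

Fix $s>s_c$. Put $|f|_A=\sum|\hat f(\xi)|$, so that $\|f\|_\infty\le|f|_A\lesssim\|f\|_{s-1}$. We use two standard facts [7, Chapter 2]:

- multiplication by an $H^{s-1}$ function is bounded on $H^\sigma$ for $0\le\sigma\le s-1$;
- $\|1/R\|_{s-1}$ is bounded in terms of $\|R\|_{s-1}$ and $\|1/R\|_\infty$.

### 2.1. Weights

Call $\lambda:[1,\infty)\to[1,\infty)$ *admissible* if $\lambda(1)=1$, $\lambda$ is nondecreasing, and $\rho^{-1/2}\lambda(\rho)$ is nonincreasing. Set

$$\|f\|_{\sigma,\lambda}=\|\langle\xi\rangle^\sigma\lambda(\langle\xi\rangle)\hat f\|_{\ell^2},\qquad \omega(\rho)=\rho^s\lambda(\rho).$$

All constants below are independent of $\lambda$. The weights are doubling, so Young's inequality gives, for $\sigma\ge0$,

$$\|fg\|_{\sigma,\lambda}\lesssim|f|_A\|g\|_{\sigma,\lambda}+|g|_A\|f\|_{\sigma,\lambda}.\tag{4}$$

Let $\Lambda,\Lambda_x,\Lambda_z$ have symbols $\omega(\langle\xi\rangle),\omega(\langle k\rangle),\omega(\langle m\rangle)$, and let $Q$ be any of them. We have $0\le\omega'\le(s+\frac12)\omega/\rho$ almost everywhere. Treating $|\xi_1|\le\langle\xi_2\rangle$ and $|\xi_1|>\langle\xi_2\rangle$ separately, we get

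$$|Q(\xi_1+\xi_2)-Q(\xi_2)|\lesssim|\xi_1|\frac{\omega(\langle\xi_2\rangle)}{\langle\xi_2\rangle}+\omega(\langle\xi_1\rangle).\tag{5}$$

Hence, for smooth vector fields $a$ and smooth $f$, Young's inequality and one integration by parts give

$$|\langle Q(a\cdot\nabla f),Qf\rangle|\lesssim\big(\|a\|_s\|f\|_{s,\lambda}+\|a\|_{s,\lambda}\|f\|_s\big)\|f\|_{s,\lambda}.\tag{6}$$

**Lemma 1.**

(a) *If $\sigma>0$, a linear operator bounded on $L^2$ and on $H^{\sigma+1}$ is bounded for $\|\cdot\|_{\sigma,\lambda}$.*

(b) *Every compact set $\mathcal K\subset H^s$ is bounded in $\|\cdot\|_{s,\lambda}$ for some unbounded admissible $\lambda$.*

*Proof.* (a) Let $S$ be the operator and $P_i$ the dyadic frequency projections. Then $\|P_iSP_j\|_{L^2\to L^2}\lesssim\min(1,2^{(j-i)(\sigma+1)})$. After conjugation by the weight, this bound becomes $2^{-(i-j)/2}$ for $i\ge j$ and $2^{-\sigma(j-i)}$ for $i<j$. Apply Schur's test.

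(b) By compactness, choose $L_j\ge2^j$ such that
$$\sum_\xi\min(1,\langle\xi\rangle/L_j)\langle\xi\rangle^{2s}|\hat f|^2\le2^{-j}\qquad(f\in\mathcal K).$$
Put $\lambda(\rho)^2=1+\sum_{j\ge1}\min(1,(\rho-1)/L_j)$. This function is unbounded and concave, with slope at most one. Therefore $\lambda^2/\rho$ is nonincreasing, and $\lambda$ has the required properties. ∎

### 2.2. The isopycnal displacement

If $\theta\in H^s$ and $R>0$, then $\Phi_\theta(x,z)=(x,z+\theta(x,z))$ is a $C^1$ diffeomorphism of $\Omega$. Its inverse is $\Phi_\eta$, where

$$\eta=\mathcal I\theta:=-\theta\circ\Phi_\theta^{-1}.$$

The map $\mathcal I$ is an involution. The chain rule and a change of variables give

$$\nabla\eta=-\frac{\nabla\theta}{R}\circ\Phi_\eta,\qquad 1+\partial_z\eta=\frac1R\circ\Phi_\eta,\qquad \bar\eta=-\overline{\theta(1+\partial_z\theta)}=-\bar\theta.\tag{7}$$

**Lemma 2.** *Suppose $\|\theta\|_s+\|1/R\|_\infty\le M$. Then*
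$$\|f\circ\Phi_\theta^{\pm1}\|_{s,\lambda}\le C_M\big(\|f\|_{s,\lambda}+\|f\|_s\|\theta\|_{s,\lambda}\big),\qquad \|\mathcal I\theta\|_{s,\lambda}\simeq_M\|\theta\|_{s,\lambda}.$$
*For two such functions, $\|\mathcal I\theta_1-\mathcal I\theta_2\|_0\simeq_M\|\theta_1-\theta_2\|_0$.*

*Proof.* Let $Sf=f\circ\Phi_\theta^{-1}$ and $G=\nabla\theta/R\in H^{s-1}$. Then

$$\nabla Sf=S(\nabla f-G\,\partial_zf).\tag{8}$$

The operator $S$ is bounded on $L^2$ and $H^1$, hence on $H^\sigma$ for $0\le\sigma\le1$. By (8) and induction, it is bounded on $H^\sigma$ for $0\le\sigma\le s$.

By Lemma 1(a), $S$ is bounded for $\|\cdot\|_{s-1,\lambda}$. Since $s>2$, the same lemma shows that multiplication by an $H^{s-1}$ function is bounded for $\|\cdot\|_{s-2,\lambda}$. The identity
$$\nabla G=R^{-1}\nabla^2\theta-R^{-2}\nabla\theta\otimes\nabla\partial_z\theta$$
therefore gives $\|G\|_{s-1,\lambda}\le C_M\|\theta\|_{s,\lambda}$. Now (8) and (4) prove the estimate for $S$.

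Taking $f=\theta$ gives $\|\eta\|_{s,\lambda}\le C_M\|\theta\|_{s,\lambda}$. By (7) and the case $\lambda=1$, the function $\eta$ satisfies the hypothesis of the lemma with a constant depending only on $M$. Exchanging $\theta$ and $\eta$ gives the remaining weighted bounds.

Finally, let $z_i=z+\eta_i(x,z)$. Then $z_1+\theta_1(x,z_1)=z_2+\theta_2(x,z_2)$, so $|\eta_1-\eta_2|\le M|\theta_1-\theta_2|\circ\Phi_{\eta_2}$. Take $L^2$ norms and use symmetry. ∎

## 3. Proof of Theorem 1

### Step 1. The mixed formulation

Let $\Pi f=f-\bar f$, and let $\mathbb P$ be the $L^2$-orthogonal projection onto $\{\operatorname{div}_x\bar v=0\}$. Both are Fourier multipliers. The kernel of $\mathbb P$ consists of the fields $\nabla_x\pi(x)$. Set

$$\eta=\mathcal I\theta,\qquad u=v\circ\Phi_\eta,\qquad W=w^0\circ\Phi_\eta,\qquad \mathcal N=v\cdot\nabla_xv+w\partial_zv.$$

For a stratified solution, $\theta$ is $C^1$ in $(t,x,z)$, and the first formula in (7) also holds for $\partial_t$. Since $\bar w\circ\Phi_\eta=\bar w$, the temperature equation becomes

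$$\partial_t\eta+u\cdot\nabla_x\eta=W+\bar w,\qquad\bar\eta=0.\tag{9}$$

Thus (1) implies

$$
\begin{aligned}
&\partial_tv-\mu\Delta_xv-\nu\partial_z^2v+\mathbb P\big(\mathcal N+\mathsf Cv+b\nabla_x\partial_z^{-1}\theta\big)=0,\\
&\partial_t\eta+\Pi(u\cdot\nabla_x\eta-W)=0,
\end{aligned}\tag{10}
$$

where $\theta=\mathcal I\eta$ and $w$ is given by (2).

Conversely, suppose (10) holds with $\mathbb Pv=v$, $\bar\eta=0$ and $1+\partial_z\eta>0$. Then $\bar\theta=0$ by (7). Also, $\theta$ solves the temperature equation with vertical velocity $w^0+a(t,x)$ for some function $a$. Averaging in $z$ gives $a=-\operatorname{div}_x\overline{v\theta}$. Hence (1) holds.

### Step 2. Energy estimates

Apply the sharp Fourier truncation $1_{|\xi|\le N}$ to (10) and to $(v_0,\eta_0)$. This gives a finite-dimensional ODE on the set where $\mathbb Pv=v$, $\bar\eta=0$ and $1+\partial_z\eta>0$. Its vector field is continuous, by Lemma 2 and interpolation. Consider a solution on an interval where

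$$\|v\|_s+\|\eta\|_s+\|(1+\partial_z\eta)^{-1}\|_\infty\le M.\tag{11}$$

In this step, constants may depend on $M$ but not on $N$. Put

$$X_\lambda^2=\|\Lambda_xv\|_0^2+\|\Lambda_zv\|_0^2+\|\Lambda\eta\|_0^2\simeq\|(v,\eta)\|_{s,\lambda}^2,\qquad Y_\lambda=\|\nabla_xv\|_{s,\lambda}.$$

We write $X_1,Y_1$ when $\lambda\equiv1$. The truncation, $\mathbb P$ and $\Pi$ all drop out of the energy pairings.

*The displacement.* Lemma 2 and $\|w^0\|_{s,\lambda}\lesssim Y_\lambda$ give
$$\|u\|_s\lesssim1,\qquad \|u\|_{s,\lambda}+\|\theta\|_{s,\lambda}\lesssim X_\lambda,\qquad\|W\|_{s,\lambda}\lesssim Y_\lambda+Y_1X_\lambda.$$
By (6), we get $\frac d{dt}\|\Lambda\eta\|_0^2\lesssim B$, where $B:=(1+Y_1)X_\lambda^2+X_\lambda Y_\lambda$.

*Horizontal derivatives of $v$.* By (2) and (4), $|w|_A\lesssim1$ and $\|w\|_{s-1,\lambda}\lesssim X_\lambda$. Hence $\|\mathcal N\|_{s-1,\lambda}\lesssim X_\lambda$. Moving one factor $\langle k\rangle$ onto $v$ gives
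$$|\langle\Lambda_x\mathcal N,\Lambda_xv\rangle|\lesssim X_\lambda(X_\lambda+Y_\lambda)\le B.$$

*Vertical derivatives of $v$.* Since $\bar w$ does not depend on $z$, it commutes with $\Lambda_z$, and
$$\langle\Lambda_z(\bar w\partial_zv),\Lambda_zv\rangle=0.$$
The rest of $\mathcal N$ is $a\cdot\nabla v$ with $a=(v,w^0)$. By (6), it contributes $O(B)$.

The Coriolis term contributes zero. The buoyancy term contributes $O(X_\lambda Y_\lambda)$ after integration by parts in $x$. Using the horizontal viscosity to absorb $X_\lambda Y_\lambda$, we obtain

$$\frac d{dt}X_\lambda^2+cY_\lambda^2+c\nu\|\partial_zv\|_{s,\lambda}^2\le C_M(1+Y_1)X_\lambda^2.\tag{12}$$

### Step 3. Existence

Let $\|U_0\|_s+\|1/R_0\|_\infty\le M_0$. By Lemma 2, for large $N$ the truncated data satisfy (11) with a constant $M_1=M_1(M_0)$. Take $M$ to be a large multiple of $M_1$.

While (11) holds, (12) with $\lambda=1$ gives $\frac d{dt}X_1^2+\frac c2Y_1^2\le C_M$. Also $\|\partial_t(v,\eta)\|_0\le C_M$. By interpolation,
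$$\|\partial_z\eta(t)-\partial_z\eta(0)\|_\infty\le C_Mt^\beta$$
for some $\beta>0$. A continuity argument shows that the approximate solutions exist and satisfy (11) on an interval $[0,\tau]$, with $\tau=\tau(M_0)>0$.

Since $\int_0^\tau Y_1^2\,dt\le C(M_0)$, Gronwall's inequality and Lemma 2 give, for every admissible $\lambda$,

$$\sup_{[0,\tau]}\|U\|_{s,\lambda}^2+\int_0^\tau\big(\|\nabla_xv\|_{s,\lambda}^2+\nu\|\partial_zv\|_{s,\lambda}^2\big)dt\le C(M_0)\|U_0\|_{s,\lambda}^2.\tag{13}$$

By Arzelà–Ascoli, Lemma 2 and interpolation, a subsequence of $(v,\eta,\theta)$ converges in $C_tH^\sigma$ for all $\sigma<s$, and hence in $C_tC^1$. Then $w$, $u$ and $W$ converge uniformly. The limit solves (10) and satisfies (11) and (13). By Step 1, it is a stratified $H^s$-solution.

### Step 4. Stability in $L^2$

Take two stratified $H^s$-solutions satisfying (11). Denote their differences by $\delta$, and put $Z^2=\|\delta v\|_0^2+\|\delta\eta\|_0^2$. By Lemma 2, $Z\simeq\|\delta U\|_0$.

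We use the elementary bound
$$\|f_1\circ\Phi_{\eta_1}-f_2\circ\Phi_{\eta_2}\|_0\le C_M\|\delta f\|_0+\|\partial_zf_2\|_\infty\|\delta\eta\|_0.$$
Since $\partial_zw^0=-\operatorname{div}_xv$ is bounded, it gives $\|\delta u\|_0\lesssim Z$ and $\|\delta W\|_0\lesssim Z+\|\nabla_x\delta v\|_0$. Therefore

$$\frac12\frac d{dt}\|\delta\eta\|_0^2=\int\Big(\tfrac12(\operatorname{div}_xu_1)\delta\eta-\delta u\cdot\nabla_x\eta_2+\delta W\Big)\delta\eta\lesssim Z^2+Z\|\nabla_x\delta v\|_0.$$

In the energy identity for $\delta v$, transport by $(v_1,w_1)$ contributes zero. The buoyancy term and the terms $\delta v\cdot\nabla_xv_2$ and $\delta w^0\partial_zv_2$ contribute $O(Z^2+Z\|\nabla_x\delta v\|_0)$. The remaining term is

$$\Big|\int\delta\bar w\,\partial_zv_2\cdot\delta v\Big|=\Big|\int\delta(\overline{v\theta})\cdot\nabla_x(\partial_zv_2\cdot\delta v)\Big|\lesssim\|\nabla_xv_2\|_sZ^2+Z\|\nabla_x\delta v\|_0.$$

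After absorption by the horizontal viscosity,

$$\frac d{dt}Z^2\le C_M(1+\|\nabla_xv_2\|_s)Z^2.\tag{14}$$

This proves uniqueness and Lipschitz dependence in $L^2$.

### Step 5. Conclusion

Let $U_{0,j}\to U_0$ in $\mathcal Z^s$, with a common bound $M_0$. By Lemma 1(b) and (13), the solutions are uniformly bounded on $[0,\tau(M_0)]$ in some norm $\|\cdot\|_{s,\lambda}$ with $\lambda$ unbounded. They are continuous in $L^2$, and they converge in $C_tL^2$ by (14). The inequality
$$\|f\|_s\lesssim\rho^s\|f\|_0+\lambda(\rho)^{-1}\|f\|_{s,\lambda}\qquad(\rho\ge1)$$
upgrades both statements from $L^2$ to $H^s$.

Uniqueness now gives the maximal solution, which proves part 1. The blow-up criterion holds because $\tau$ depends only on $M_0$.

For $T<T_{\max}(U_0)$, choose $M_0$ with $\|U\|_s+\|1/R\|_\infty\le M_0-1$ on $[0,T]$. Iterating the local convergence over finitely many intervals of length at most $\tau(M_0)$ proves part 3 for $U$. The convergence of $w$ and $p$ follows from (2).

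Finally, iterate (13) over the same intervals with $\lambda(\rho)=\rho^\alpha$, $0<\alpha\le\frac12$. This propagates $H^{s+\alpha}$ regularity up to time $T$. Repeating the argument reaches any $\sigma>s$ and completes part 2. ∎

## 4. Proof of Theorem 2

Let $U_0\in\mathcal U^s$, and translate so that $x_0=0$. A star denotes evaluation at $x=0$. Put
$$\varphi(z)=\big(e_1\cdot v_0(0,z)-\zeta\big)^{-1}\in C^1(\mathbb T).$$
We show that the existence of a solution forces extra decay of certain wave-packet coefficients of $\theta_0$.

### Step 1. Wave packets

Fix a real, even, nonzero $\phi\in C_c^\infty(\{|k|<1\})$ and an exponent $0<\alpha<\min(1,s-s_c)$. For large dyadic $N$, define

$$\chi_N(x)=N^{-n/4}\sum_k\phi(k/\sqrt N)e^{ik\cdot x},\qquad [f](z)=\int_{\mathbb T^n}f(x,z)e^{-iNx_1}\chi_N(x)\,dx.$$

Parseval's identity and Poisson summation give $\|\chi_N\|_{L^2}\simeq1$ and $\||x|^\alpha\chi_N\|_{L^2}\lesssim N^{-\alpha/2}$. The bracket sees only the frequencies with $|k-Ne_1|\le\sqrt N$. Hence, with errors measured in $L^2_z$,

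$$[f]=O(N^{-\sigma}\|f\|_\sigma)\quad(\sigma\ge0),\qquad[\nabla_xf]=iNe_1[f]+O(N^{1/2-s}\|f\|_s).\tag{15}$$

We claim that

$$[fg]=f_*[g]+g_*[f]+O\big(N^{1-s-\alpha/2}\|f\|_{s-1}\|g\|_{s-1}\big).\tag{16}$$

To prove this, normalize both norms to one. Put $\tilde f=f-f_*$ and $\tilde g=g-g_*$, so that the error equals $[\tilde f\tilde g]$. Let $f^\sharp,g^\sharp$ be the parts of $f,g$ with $|k|>N/4$. The product $(\tilde f-f^\sharp)(\tilde g-g^\sharp)$ has frequencies $|k|\le N/2$, so its bracket vanishes. Thus
$$[\tilde f\tilde g]=[f^\sharp\tilde g]+[\tilde fg^\sharp]-[f^\sharp g^\sharp].$$
We have $\|f^\sharp\|_0\lesssim N^{1-s}$, $|f^\sharp|_A\lesssim N^{-\alpha}$ and $|\tilde f|\lesssim|x|^\alpha$, and the same bounds hold for $g$. Cauchy–Schwarz in $x$ proves (16).

### Step 2. A necessary condition for existence

Suppose that an $H^s$-solution exists on $[0,T]$. Apply (15) and (16) to the temperature equation, and use $\|w^0\|_s\lesssim\|\nabla_xv\|_s$. This gives

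$$\partial_t[\theta]+iN(e_1\cdot v_*)[\theta]+w_*\partial_z[\theta]+R_*[\bar w]=O\big(N^{1-s-\alpha/2}+N^{-s}\|\nabla_xv\|_s\big).$$

Multiply by $\varphi$, integrate in $z$, and set $y_N(t)=\int\varphi[\theta]\,dz$. The functions $v_*$ and $R_*$ differ from their initial values by $O(t^\beta)$, uniformly in $z$, for some $\beta>0$. The last three terms on the left are treated as follows.

- Since $\varphi\,e_1\cdot v_*|_{t=0}=1+\zeta\varphi$ and $\int[\theta]\,dz=0$, the first gives $iN\zeta y_N+O(N^{1-s}t^\beta)$.
- Since $\partial_z(\varphi w_*)$ is bounded, the second gives $O(N^{-s})$ after integration by parts.
- The quantity $[\bar w]=O(N^{1-s})$ is independent of $z$. By (3), the third gives $O(N^{1-s}t^\beta)$.

Therefore
$$|y_N'+iN\zeta y_N|\lesssim N^{1-s}(N^{-\alpha/2}+t^\beta)+N^{-s}\|\nabla_xv\|_s.$$
Now integrate $(e^{iN\zeta t}y_N)'$ over $[0,T]$. Since $|e^{iN\zeta t}|=e^{-Nt\operatorname{Im}\zeta}$ and $\|\nabla_xv\|_s\in L^2_t$, we obtain

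$$\int\varphi\,[\theta_0]\,dz=O(N^{-s-\kappa}),\qquad\kappa=\min(\alpha/2,\beta)>0.\tag{17}$$

### Step 3. Generic data have no solution

By (3) and $\bar R_0=1$, the function $\varphi$ is not constant. So there is a smooth real $g(z)$ with $\bar g=0$ and $\int\varphi g\ne0$. For large $j_0$, define

$$h(x)=\sum_{j\ge j_0}j^{-1}2^{-js}\cos(2^jx_1)\chi_{2^j}(x),\qquad\psi(x,z)=(h(x)-h(0))g(z).$$

The summands have disjoint spectra, so $\psi\in H^s$. Also $\bar\psi=0$. For $N=2^j$,
$$\Big|\int\varphi[\psi]\,dz\Big|\simeq j^{-1}N^{-s}.$$

Since $\psi_*=0$, all the data $(v_0,\theta_0+a\psi)$, $a\in\mathbb R$, satisfy (3) with the same $\zeta$ and $\varphi$. At most one of them satisfies (17). Hence data with no solution are dense in $\mathcal U^s$.

The left side of (3) is holomorphic for $\operatorname{Im}\zeta>0$. It is not identically zero, since it is asymptotic to $-2\pi/\zeta$ at infinity. By Hurwitz's theorem, $\mathcal U^s$ is open.

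Let $F_l$ be the set of data that admit a solution on $[0,1/l]$ with $\|U\|_{L^\infty H^s}+\|\nabla_xv\|_{L^2H^s}\le l$. Such solutions are precompact in $C_tC^1$, and their limits are solutions with the same bound. So $F_l$ is closed. By the density just proved, $F_l\cap\mathcal U^s$ is nowhere dense. Taking the union over $l\in\mathbb N$ shows that the solvable data in $\mathcal U^s$ form a meagre set.

### Step 4. The equivalence

One implication is Theorem 1, because $\mathcal X^s$ is open. For the other, suppose $\min R_0\le0$. By Step 3, it suffices to show that $(0,\theta_0)$ lies in the closure of $\mathcal U^s$. Replacing $\theta_0$ by $(1+\epsilon)\theta_0$, we may assume that $R_0(x_0,\cdot)<0$ on an arc $I$, for some $x_0$.

Let $m_0=\int_IR_0(x_0,z)\,dz<0$. Split the complementary arc into two arcs $I_\pm$, each with integral $m_1=(2\pi-m_0)/2$. For the profile $V=1_{I_+}-1_{I_-}$,

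$$\int\frac{R_0(x_0,z)}{V-\zeta}\,dz=\frac{2m_1\zeta}{1-\zeta^2}-\frac{m_0}\zeta=\frac{2\pi\zeta^2-m_0}{\zeta(1-\zeta^2)}.$$

This vanishes at $\zeta=i\sqrt{|m_0|/2\pi}$. By Hurwitz's theorem, a sufficiently fine mollification $V_1$ of $V$ also gives a root $\zeta_1$ in the upper half-plane. For every $a>0$, the datum $(a(V_1-\bar V_1)e_1,\theta_0)$ then satisfies (3) with root $a(\zeta_1-\bar V_1)$. Let $a\to0$. ∎

## 5. Proof of Theorem 3

The idea is that a weak shear quickly overturns a steep isotherm, and steep isotherms can be small in $H^{s_c}$. Fix a small $\tau>0$ and put $K=4/\tau^2$. The shear
$$V(t,z)=\tau\cos z\;e^{-\nu t}e^{-t\mathsf C}e_1$$
solves (1) with $\theta=w=p=0$.

### Step 1. The data

Let $\phi\in C_c^\infty(\mathbb R^d)$ be supported in the unit ball and equal to one on the ball of radius $1/2$. With $y=(x,z-\pi/2)$, define

$$f_j=x_1\phi(2^jy),\qquad\theta_0=-\frac KJ\sum_{j=1}^Jf_j\quad(0\le z\le\pi).$$

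Extend $\theta_0$ oddly in $z$, and take $v_0=V(0)$.

The functions $\partial_zf_j$ are uniformly bounded and supported in essentially disjoint annuli. Thus $\|\partial_z\theta_0\|_\infty\lesssim K/J$. By scaling, $\|f_j\|_{s_c\pm1}\lesssim2^{\pm j}$, so $|\langle f_i,f_j\rangle_{H^{s_c}}|\lesssim2^{-|i-j|}$. Hence

$$\varepsilon:=\|\theta_0\|_{s_c}\lesssim K/\sqrt J,\qquad(\nabla_x\theta_0,R_0)(0,\pi/2)=(-Ke_1,1).$$

We claim that $T_{\max}\le\tau$ for all large $J$. The theorem follows by letting $\tau\to0$ and choosing $J=J(\tau)$ large enough.

Suppose instead that $T_{\max}>\tau$. By Theorem 1, the solution is smooth on $[0,\tau]$. By uniqueness, $v$ is even and $\theta$ is odd in $z$. Therefore $\bar w=0$.

### Step 2. The velocity stays close to the shear

Put $\tilde v=v-V$, $X=\|(\tilde v,\theta)\|_{s_c}$ and $Y=\|\nabla_x\tilde v\|_{s_c}$. Each component $h$ of $(\tilde v,w)$ satisfies
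$$\|\varrho\,\langle\xi\rangle^{s_c}\hat h\|_{\ell^2}\lesssim X+Y,$$
with $\varrho=\langle k\rangle$ for $\tilde v$ and $\varrho=\langle m\rangle$ for $w$. In both cases,

$$\sup_\xi\sum_{\xi'}\varrho(\xi')^{-2}\langle\xi-\xi'\rangle^{-d}<\infty.\tag{18}$$

For $\varrho=\langle m\rangle$, this follows by summing first in $k'$. For $\varrho=\langle k\rangle$, summing in $m'$ leaves $\sum_{k'}\langle k'\rangle^{-2}\langle k-k'\rangle^{-n}$, which is bounded by Cauchy–Schwarz.

Since $s_c-1=d/2$, (18) and Cauchy–Schwarz give
$$|\nabla h|_A\lesssim X+Y,\qquad\big\|(\langle\xi\rangle^{s_c}|\hat h|)*|\widehat{\nabla f}|\big\|_{\ell^2}\lesssim(X+Y)\|f\|_{s_c}.$$
The symbol bound (5) also holds for $\omega(\rho)=\rho^{s_c}$. Thus
$$\|[\langle\nabla\rangle^{s_c},h]\nabla f\|_0\lesssim(X+Y)\|f\|_{s_c}.$$

The pair $(\tilde v,\theta)$ is transported by the divergence-free field $(V+\tilde v,w)$. In its $H^{s_c}$ energy estimate, the commutators contribute $O((1+X+Y)X^2)$. The pressure and the linear terms $w\partial_zV$ and $w$ contribute $O(XY)$. Hence
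$$\frac d{dt}X^2+cY^2\le CX^2$$
as long as $X\le1$. For small $\varepsilon$, it follows that

$$\int_0^\tau\|(\tilde v,w)\|_{W^{1,\infty}}\,dt\lesssim\varepsilon.\tag{19}$$

### Step 3. Overturning

Follow the particle that starts at $(0,\pi/2)$. By (19), its height remains $\pi/2+O(\varepsilon)$. Since $z+\theta$ is transported, the vector $\Gamma=(\nabla_x\theta,R)$ satisfies
$$\dot\Gamma_i=-\partial_i(v,w)\cdot\Gamma$$
along the path. By (19), the coefficients differ by $O(\varepsilon)$ in $L^1(0,\tau)$ from those of the shear at $z=\pi/2$. Therefore

$$R(\tau)=1-\tau K\int_0^\tau e^{-\nu t}\,e_1\cdot e^{-t\mathsf C}e_1\,dt+O_\tau(\varepsilon)\le-1+O_\tau(\varepsilon),$$

because the integral is at least $\tau/2$ for small $\tau$. For large $J$, this contradicts $R>0$. ∎

## 6. Proof of Theorem 4

By Theorem 1, it suffices to prove uniform bounds for smooth data. These bounds pass to $H^s$ data by continuous dependence, and the blow-up criterion then gives $T_{\max}=\infty$. The condition $\int v=0$ is preserved. Set

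$$
\begin{aligned}
&E=\|U\|_s,&&D=\|v\|_{s+1}+\|\nabla_x\theta\|_{s-2},&&L=|\nabla v|_A+|\nabla_xw|_A,\\
&E_1=\|\nabla_xU\|_0,&&D_1=\|\nabla_xv\|_1+\|\nabla_x\theta\|_{-2}.
\end{aligned}
$$

We work on an interval where $E\le\delta$ and $\int L\,dt\le\delta$, for a small fixed $\delta$. We show that both quantities are in fact $O(\varepsilon)$, with constants independent of the interval.

Since $s-2>n/2$, Cauchy–Schwarz and Young's inequality in each frequency variable give

$$\|F\|_{\ell^1}\lesssim\|\langle m\rangle\langle k\rangle^{s-2}F\|_{\ell^2},\qquad\|F*G\|_{\ell^2}\lesssim\|\langle m\rangle F\|_{\ell^2}\|\langle k\rangle^{s-2}G\|_{\ell^2}.\tag{20}$$

In particular,

$$|v|_A\lesssim L\lesssim E,\qquad\big\||k|\langle m\rangle^{-1}\hat\theta\big\|_{\ell^1}\lesssim D.\tag{21}$$

From (1) and (2) we also have

$$\|(w,\mathcal N,\partial_t\theta)\|_{s-1}\lesssim\|v\|_s,\qquad\|(w,\mathcal N,\partial_t\theta)\|_0\lesssim\|\nabla_xv\|_0+LE_1.\tag{22}$$

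Put $q=1/R$ and $\mathcal T=\partial_t+v\cdot\nabla_x+w\partial_z$. Since $\mathcal TR=R\operatorname{div}_xv-\partial_zv\cdot\nabla_x\theta$, we have $|\mathcal Tq|\lesssim L$.

### Step 1. The top-order energy

Let $Q_x,Q_z$ have symbols $|k|^s,|m|^s$, and define
$$\mathcal E=\|Q_xv\|_0^2+\|Q_zv\|_0^2+b\|q^{1/2}Q_x\theta\|_0^2+b\|Q_z\theta\|_0^2\simeq E^2.$$
The temperature equation gives

$$
\begin{aligned}
\mathcal TQ_x\theta+RQ_xw&=-[Q_x,v]\cdot\nabla_x\theta-\mathcal B,\\
\mathcal TQ_z\theta+Q_zw&=-[Q_z,v]\cdot\nabla_x\theta-[Q_z,w^0]\partial_z\theta,
\end{aligned}
$$

where $\mathcal B=Q_x(w\partial_z\theta)-wQ_x\partial_z\theta-(\partial_z\theta)Q_xw$.

For $Q\in\{Q_x,Q_z\}$, we have $\langle Q\nabla_xp,Qv\rangle=-b\langle Q\theta,Qw\rangle$. So the pressure cancels the terms $RQ_xw$ and $Q_zw$ in $\mathcal E'$. The momentum nonlinearity contributes at most $C\|\mathcal N\|_{s-1}\|v\|_{s+1}\lesssim ED^2$. The weight contributes $O(LE^2)$.

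It remains to bound three kinds of terms. Below, $\xi_1$ is the frequency of the velocity factor, $\xi_2$ is that of the temperature factor, and $\xi=\xi_1+\xi_2$.

*(a) The commutators with $v$.* The multiplier of $[Q,v]\cdot\nabla_x\theta$ is $O(|\xi_1||\xi_2|^s)$ when $|\xi_1|\le|\xi_2|$. Otherwise it is $O(|\xi_1|^{s+1}|k_2|\langle m_2\rangle^{-1})$. By (21),
$$\|[Q,v]\cdot\nabla_x\theta\|_0\lesssim LE+D^2.$$

*(b) The vertical commutator.* In $\langle[Q_z,w^0]\partial_z\theta,Q_z\theta\rangle$, the factor multiplying $|\hat v(\xi_1)\hat\theta(\xi_2)\hat\theta(\xi)|$ is at most
$$\big||m|^s-|m_2|^s\big|\,\frac{|k_1|}{|m_1|}\,|m_2|\,|m|^s,\qquad m_1\neq0.$$
For $|m_1|\le2|m_2|$, this is $O(|k_1||m_2|^s|m|^s)$ and contributes $O(LE^2)$. Otherwise $|m|\simeq|m_1|$. Using $|k_1|\le|k_2|+|k|$, we bound the factor by a constant times
$$|m_1|^{s+1}\,\frac{|k_2|}{\langle m_2\rangle}\,|m|^s+|m_1|^{s+1}\,|m_2|\,|k||m|^{s-2}.$$
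Put the $\xi_2$ factor in $\ell^1$ and the other two in $\ell^2$. Both terms contribute $O(ED^2)$.

*(c) The term $\mathcal B$.* Its symbol, acting on $(w,\partial_z\theta)$, is $|k|^s-|k_1|^s-|k_2|^s$. For $|k_1|\le|k_2|$, the symbol is $O(|k_1||k_2|^{s-1})$. This region contributes $O(LE)$ to $\|\mathcal B\|_0$.

For $|k_1|>|k_2|$, the symbol is $O(|k_1|^{s-1}|k_2|)$. Split $|\hat w|\le F_1+F_2$ as follows. The term $F_1$ bounds the part of $\bar w=-\operatorname{div}_x\overline{v\theta}$ in which $\theta$ has the larger frequency. The term $F_2$ bounds the rest of $\bar w$, together with $w^0$. Then
$$\|\langle m\rangle|k|^{s-1}F_1\|_{\ell^2}\lesssim|v|_AE,\qquad\|\langle m\rangle|k|^sF_2\|_{\ell^2}\lesssim\|v\|_{s+1}.$$
By (20), $F_1$ contributes $O(LE^2)$ to $\|\mathcal B\|_0$. For $F_2$, use $|k_1|^{s-1}|k_2|\le|k_1|^s1_{k_2\ne0}$. Since $s\ge3$,
$$\|\langle k\rangle^{s-2}1_{k\ne0}\,m\hat\theta\|_{\ell^2}\lesssim\|\nabla_x\theta\|_{s-2}.$$
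So $F_2$ contributes $O(D^2)$, again by (20). In total, $\|\mathcal B\|_0\lesssim LE+D^2$.

Combining these bounds gives

$$\mathcal E'+c\|v\|_{s+1}^2\le C(LE^2+ED^2).\tag{23}$$

### Step 2. One horizontal derivative

Let $\mathcal E_1=\|\nabla_xv\|_0^2+b\|q^{1/2}\nabla_x\theta\|_0^2$. For a horizontal derivative $\partial_j$,
$$\mathcal T\partial_j\theta+R\partial_jw=-\partial_jv\cdot\nabla_x\theta.$$
The pressure cancels as in Step 1. Every remaining nonlinear term in $\mathcal E_1'$ is $O(LE_1^2)$, except for
$$\Big|\int\partial_jw\,\partial_zv\cdot\partial_jv\Big|\le\|w\|_0\|\partial_zv\cdot\partial_jv\|_1\lesssim(D_1+LE_1)ED_1.$$
Since $L\lesssim1$, we obtain

$$\mathcal E_1'+c\|\nabla_xv\|_1^2\le C(LE_1^2+ED_1^2).\tag{24}$$

### Step 3. Temperature dissipation and decay

Let $K_\sigma=\langle\partial_zv,\nabla_x\theta\rangle_{H^\sigma}$. Let $V(t,z)$ be the horizontal mean of $v$; it does not contribute to $K_\sigma$. Differentiating the momentum equation in $z$ turns $\nabla_xp$ into $b\nabla_x\theta$. Hence

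$$K_\sigma'+b\|\nabla_x\theta\|_\sigma^2\le C\big(\|v-V\|_{\sigma+3}+\|\mathcal N\|_{\sigma+1}\big)\|\nabla_x\theta\|_\sigma+C\|v-V\|_{\sigma+2}\|\partial_t\theta\|_\sigma.$$

By (22) and the horizontal Poincaré inequality,

$$K_{s-2}'+\tfrac b2\|\nabla_x\theta\|_{s-2}^2\le C\|v\|_{s+1}^2,\qquad K_{-2}'+\tfrac b2\|\nabla_x\theta\|_{-2}^2\le C\big(\|\nabla_xv\|_1^2+LE_1^2\big).$$

Also $|K_{s-2}|\lesssim E^2$ and $|K_{-2}|\lesssim E_1^2$. Choose $\kappa>0$ small, and then $\delta$ small. The functionals
$$\mathcal F=\mathcal E+\kappa K_{s-2}\simeq E^2,\qquad\mathcal F_1=\mathcal E_1+\kappa K_{-2}\simeq E_1^2$$
then satisfy, by (23) and (24),
$$\mathcal F'+cD^2\le CL\mathcal F,\qquad\mathcal F_1'+cD_1^2\le CL\mathcal F_1.$$
The first inequality gives

$$\sup E^2+\int D^2\,dt\lesssim\varepsilon^2.\tag{25}$$

Interpolation between $H^{-2}$ and $H^{s-2}$ gives $E_1\lesssim D^{2/s}D_1^{1-2/s}$. So for every $a>0$,
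$$(1+t)^{s/2-1}E_1^2\le a(1+t)^{s/2}D_1^2+C_aD^2.$$
Multiply the inequality for $\mathcal F_1$ by $(1+t)^{s/2}$, and take $a$ small. By (25) and Gronwall's inequality,

$$\sup\,(1+t)^{s/2}E_1^2+\int(1+t)^{s/2}D_1^2\,dt\lesssim\varepsilon^2.\tag{26}$$

### Step 4. Integrability of $L$

We have $s-1+2/s>2+n/2$. Indeed, the left side increases with $s$, and the inequality holds at $(n,s)=(1,3)$ and $(2,7/2)$. So we can choose $\vartheta\in(2/s,1)$ such that $r=s+1-s\vartheta$ satisfies
$$r>3/2,\qquad r+\vartheta>2+n/2.$$
By Hölder's inequality,
$$S:=\||k|^\vartheta\langle\xi\rangle^r\hat v\|_{\ell^2}\lesssim D_1^\vartheta D^{1-\vartheta}.$$
Thus (25) and (26) give $\|(1+t)^{s\vartheta/4}S\|_{L^2_t}\lesssim\varepsilon$. Since $s\vartheta/4>1/2$, it follows that $\int S\,dt\lesssim\varepsilon$.

The conditions on $r$ and Cauchy–Schwarz give
$$|\nabla(v-V)|_A+\sum_k|k|^2\|\hat v(k,\cdot)\|_{\ell^2_m}\lesssim S.$$
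The second sum controls $|\nabla_xw^0|_A$. Moreover,
$$|\nabla_x\bar w|_A\lesssim\Big(\sum_k\langle k\rangle^2\|\hat v(k,\cdot)\|_{\ell^2_m}\Big)\Big(\sum_k\langle k\rangle^2\|\hat\theta(k,\cdot)\|_{\ell^2_m}\Big)\lesssim(S+|V|_A)E.$$
Since $V$ has mean zero, we conclude that $L\lesssim S+|\partial_zV|_A$.

The mean flow satisfies
$$\partial_tV-\nu\partial_z^2V+\mathsf CV=-(2\pi)^{-n}\partial_z\int_{\mathbb T^n}wv\,dx.$$
Apply Duhamel's formula to each nonzero mode, integrate in time, and sum over the modes. This gives
$$\int|\partial_zV|_A\,dt\lesssim\varepsilon+\int|wv|_A\,dt\lesssim\varepsilon+\int D^2\,dt\lesssim\varepsilon.$$

Hence $\sup E+\int L\,dt\le C\varepsilon$. If $C\varepsilon\le\delta/2$, the bootstrap closes, and (25) and (26) hold for all time.

### Step 5. The limit profile

We use the conservation law observed for $d=2$ in [2]. Differentiating (9) in $z$ gives
$$\partial_t\partial_z\eta+\operatorname{div}_x\big((1+\partial_z\eta)u\big)=0.$$
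Together with $\bar\eta=0$, this shows that the horizontal mean $\eta_\infty(z)$ of $\eta$ does not depend on time. Put $\theta_\infty=\mathcal I\eta_\infty$. By Lemma 2, Poincaré's inequality, (7) and (26),
$$\|\theta-\theta_\infty\|_0\lesssim\|\eta-\eta_\infty\|_0\lesssim\|\nabla_x\eta\|_0\lesssim E_1\lesssim\varepsilon(1+t)^{-s/4}.$$
This completes the proof. ∎
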